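\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Subadditivity of intrinsic inradii]{Subadditivity of intrinsic inradii in Euclidean and normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$-th upper intrinsic inradius of a convex body is the smallest inradius of its $k$-dimensional projections. We prove that in Euclidean space it is subadditive under convex coverings for every $k$. The extreme cases are the theorems of Bang and Kadets, and the intermediate cases give the sharp form of an inequality of Balitskiy.

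For an arbitrary norm, possibly asymmetric, we prove subadditivity with the factor $2/(1+\sqrt{ks})$, where $s$ is the Minkowski asymmetry of the covered body. This factor depends neither on the dimension nor on the number of covering sets. The inequality contains both Ball's plank theorem and the Bakaev--Yehudayoff bound in the affine plank problem. Its proof replaces Bang's maximization by the stationary measure of a random walk. We also obtain a dimension-free Kadets inequality in $\ell_p^n$ for $2\le p<\infty$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $K\subset\R^n$ be a convex body, that is, a compact convex set with non-empty interior. Throughout the paper, $C_1,\dots,C_N$ are non-empty compact convex sets. If they cover $K$, then their Euclidean widths add up to at least the width of $K$ (Bang~\cite{bang}), and their Euclidean inradii add up to at least the inradius of $K$ (Kadets~\cite{kadets}). The half-width and the inradius are the two ends of one sequence of quantities, which makes sense in any norm.

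\begin{definition}
\label{def:inrad}
Let $B$ be a convex body with the origin in its interior, and let $1\le k\le n$. The \emph{upper intrinsic inradius} $r^{(k)}_B(C)$ is the largest $r$ such that $C+L$ contains a translate of $rB$ for every subspace $L$ of codimension $k$. The \emph{lower intrinsic inradius} $r^B_{(k)}(C)$ is the largest $r$ such that $C$ contains a translate of every section of $rB$ by a $k$-dimensional linear subspace. We omit $B$ when it is the Euclidean unit ball.
\end{definition}

In the Euclidean case $r^{(k)}\ge r_{(k)}$. Equality holds for $k=1$ and $k=n$, but it already fails for the regular tetrahedron with $k=2$. The following result connects the two classical theorems.

\begin{theorem}[A.~Balitskiy~{\cite{balitskiy}}]
\label{thm:balitskiy}
If $C_1,\dots,C_N$ cover $K$, then $\sum_i r^{(k)}(C_i)\ge r_{(k)}(K)$.
\end{theorem}

Here the pieces are measured by the larger radius and the whole body by the smaller one. Our first result removes this loss. It also lets each piece have its own $k$.

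\begin{theorem}
\label{thm:euclid}
If $C_1,\dots,C_N$ cover $K$, then for any $k_1,\dots,k_N\in\{1,\dots,n\}$,
\[
\sum_{i=1}^N\frac{r^{(k_i)}(C_i)}{r^{(k_i)}(K)}\ge1 .
\]
In particular, $\sum_i r^{(k)}(C_i)\ge r^{(k)}(K)$ for every $k$.
\end{theorem}

The question becomes much harder in other norms. The subadditivity of $r^{(1)}_B$ for all $B$ is Bang's affine plank conjecture. Ball~\cite{ball} proved it for centrally symmetric $K$; see~\cite{ap} for a short proof. For other bodies the known bounds involve the dimension or the \emph{Minkowski asymmetry} $s$ of $K$. The latter is the least number such that $sK$ contains a translate of $-K$, and it satisfies $1\le s\le n$. Ball's theorem gives subadditivity with the factor $2/(1+s)$, see~\cite{cm,by}, and Bakaev and Yehudayoff~\cite{by} obtained the factor $2/(1+\sqrt n)$. For $k=n$, Akopyan and Karasev~\cite{ak} proved subadditivity for planar partitions and for certain partitions in higher dimensions. A normed inequality for all $k$ is conjectured at the end of~\cite{balitskiy}. Our main result is the following estimate.

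\begin{theorem}
\label{thm:main}
Let $K$ have Minkowski asymmetry $s$. If $C_1,\dots,C_N$ cover $K$, then for every $B$ and every $1\le k\le n$,
\[
\sum_{i=1}^N r^{(k)}_B(C_i)\ge\frac{2}{1+\sqrt{ks}}\;r^{(k)}_B(K).
\]
\end{theorem}

For $k=s=1$ this is Ball's theorem. For $k=1$ it implies the Bakaev--Yehudayoff bound, and improves on it unless $K$ is a simplex. For larger $k$, one could enclose each $C_i$ in a plank and apply the results quoted above. That gives a factor of order $1/(k\min\{s,\sqrt n\})$; see Remark~\ref{rem:naive}.

The dependence on $k$ disappears if $K$ is sufficiently smooth.

\begin{theorem}
\label{thm:smooth}
Let $K$ be the unit ball of a symmetric norm satisfying
\begin{equation}\label{eq:smooth}
\|x+y\|^2+\|x-y\|^2\le2\|x\|^2+2D\|y\|^2\qquad\text{for all }x,y\in\R^n .
\end{equation}
If $C_1,\dots,C_N$ cover $K$, then their inradii in this norm add up to at least $\frac{D+1}{2D^2}$.
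\end{theorem}

The case $D=1$ is Kadets's theorem. Inequality~\eqref{eq:smooth} holds in $L_p$, $2\le p<\infty$, with $D=p-1$~\cite{bcl}. So in $\ell_p^n$ the inradii add up to at least $\frac{p}{2(p-1)^2}$, whatever the dimension.

These results do not settle Bang's conjecture. Theorem~\ref{thm:euclid} is sharp, but we do not claim that the factors in Theorems~\ref{thm:main} and~\ref{thm:smooth} are optimal when they are less than $1$.

Section~\ref{sec:balanced} describes the intrinsic inradii through linear functionals. Section~\ref{sec:euclid} combines this description with the Bang--Kadets maximization to prove Theorems~\ref{thm:euclid} and~\ref{thm:smooth}. Section~\ref{sec:walk} contains the main new tool, a block version of Ball's matrix theorem, followed by the proof of Theorem~\ref{thm:main}. Section~\ref{sec:conj} compares our results with the conjecture from~\cite{balitskiy}, whose statement needs a correction.

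\section{Balanced families}
\label{sec:balanced}

For a linear functional $g$ we write $h_C(g)=\max_{x\in C}g(x)$.

\begin{definition}
A \emph{balanced $k$-family} is a sequence $g_0,\dots,g_k$ of linear functionals on $\R^n$, not all zero, with $g_0+\dots+g_k=0$.
\end{definition}

For such a family the sum $\sum_a h_C(g_a)$ does not change when $C$ is translated. The next two lemmas are a dual form of the identity between cylinder radii and core radii due to Brandenberg and K\"onig~\cite[Theorem~3.3]{bk}. We include the proofs.

\begin{lemma}
\label{lem:dual}
For every non-empty compact convex set $C$,
\[
r^{(k)}_B(C)=\inf\frac{\sum_a h_C(g_a)}{\sum_a h_B(g_a)},
\]
where the infimum is taken over all balanced $k$-families.
\end{lemma}

\begin{proof}
A balanced $k$-family spans a space of dimension at most $k$, so it vanishes on some subspace $L$ of codimension $k$. If $t+rB\subset C+L$, then $g_a(t)+rh_B(g_a)\le h_C(g_a)$ for every $a$. Summing over $a$ shows that $r^{(k)}_B(C)$ is at most the infimum.

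Conversely, let $r$ be the infimum and let $L$ have codimension $k$. For each non-zero $g$ vanishing on $L$, consider the halfspace
\[
\{t\in\R^n/L: g(t)\le h_C(g)-rh_B(g)\}.
\]
Suppose that $k+1$ of these have no common point. By Farkas's lemma, their functionals can be multiplied by non-negative numbers to form a balanced family with $\sum_a(h_C(g_a)-rh_B(g_a))<0$. This contradicts the choice of $r$. Some finite subfamily of the halfspaces has bounded intersection, so Helly's theorem gives a point $t$ common to all of them. Then $t+rB\subset C+L$.
\end{proof}

The lemma immediately gives
\begin{equation}\label{eq:product}
r^{(k)}_B(C)\ge r^{(k)}_K(C)\;r^{(k)}_B(K),
\end{equation}
where $K$ is translated to contain the origin in its interior. Thus it suffices to prove Theorem~\ref{thm:main} for $B=K$.

\begin{lemma}
\label{lem:fit}
Let $r=r^{(k)}_B(K)$ and $v_0,\dots,v_k\in B$. Then $K$ contains a translate of the set $\{rv_0,\dots,rv_k\}$.
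\end{lemma}

\begin{proof}
Otherwise the compact convex set $\prod_a(K-rv_a)$ misses the diagonal of $(\R^n)^{k+1}$. A strictly separating functional vanishes on the diagonal, so it is a balanced $k$-family with $\sum_a\bigl(h_K(g_a)-rg_a(v_a)\bigr)<0$. Since $g_a(v_a)\le h_B(g_a)$, this contradicts Lemma~\ref{lem:dual}.
\end{proof}

\begin{remark}
\label{rem:naive}
In a balanced family, $h_C(g_b)+h_C(-g_b)\le\sum_a h_C(g_a)$ for every $b$. Choosing $b$ with the largest $h_B(g_b)$ gives $r^{(1)}_B(C)\le(k+1)\,r^{(k)}_B(C)$. With $B=K$, this is the reduction to planks mentioned in the introduction.
\end{remark}

\section{Euclidean and smooth norms}
\label{sec:euclid}

In this section $B$ is the unit ball of a symmetric norm, and $\|\cdot\|_*=h_B$ is the dual norm. Suppose that $w_i>r^{(k_i)}_B(C_i)$. Lemma~\ref{lem:dual} gives a balanced $k_i$-family whose ratio is less than $w_i$. Discard its zero members and normalize the others. We obtain at most $k_i+1$ functionals $u_{ia}$ of norm $1$ and probability weights $\mu_{ia}$ such that
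\begin{equation}\label{eq:certificate}
\sum_a\mu_{ia}u_{ia}=0,\qquad\sum_a\mu_{ia}m_{ia}<w_i,\qquad\text{where }m_{ia}=h_{C_i}(u_{ia}).
\end{equation}
A point $x$ lies outside $C_i$ as soon as $u_{ia}(x)>m_{ia}$ for some $a$.

The first proof follows the scheme of~\cite{bang,kadets,balitskiy}. The gain over Theorem~\ref{thm:balitskiy} comes from Step~1, where we fit $k+1$ points into $K$ instead of a whole $k$-dimensional ball.

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
Put $\rho_i=r^{(k_i)}(K)$ and suppose that the inequality fails. Choose $w_i>r^{(k_i)}(C_i)$ with $\sum_i w_i/\rho_i=1$, and take unit vectors $u_{ia}$ as in~\eqref{eq:certificate}.

\textbf{Step 1.} By Lemma~\ref{lem:fit} there are points $t_i$ with $t_i+\rho_iu_{ia}\in K$ for all $a$. By convexity, for every choice of indices $a_1,\dots,a_N$, the point
\[
x=\sum_i\frac{w_i}{\rho_i}\,t_i+\sum_i w_iu_{ia_i}
\]
belongs to $K$.

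\textbf{Step 2.} Choose the indices to maximize $\frac12|x|^2-\sum_i w_im_{ia_i}$. Fix $i$ and write $a=a_i$. Replacing $a$ by another index $b$ does not increase this expression, so
\[
0\ge\langle x,u_{ib}-u_{ia}\rangle+w_i\bigl(1-\langle u_{ia},u_{ib}\rangle\bigr)-m_{ib}+m_{ia}.
\]
Averaging over $b$ with the weights $\mu_{ib}$ gives
\[
\langle x,u_{ia}\rangle-m_{ia}\ge w_i-\sum_b\mu_{ib}m_{ib}>0.
\]
Hence $x$ lies in none of the $C_i$, a contradiction.
\end{proof}

For smooth norms we maximize a non-quadratic function. This variant of Bang's argument goes back at least to Nazarov~\cite{nazarov}.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $\Psi(f)=\frac12\|f\|_*^2=\sup_x\bigl(f(x)-\frac12\|x\|^2\bigr)$. Testing $\Psi(f\pm g)$ at $x\pm y$ and using~\eqref{eq:smooth}, we get
\[
\Psi(f+g)+\Psi(f-g)\ge2f(x)-\|x\|^2+2g(y)-D\|y\|^2 .
\]
The supremum of the right-hand side over $x,y$ is $2\Psi(f)+2\Psi(g)/D$. Therefore the function $t\mapsto\Psi(f+tg)-t^2\Psi(g)/D$ is convex. For any subgradient $x$ of $\Psi$ at $f$ we have $\|x\|=\|f\|_*$ and
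\begin{equation}\label{eq:strong}
\Psi(f+g)\ge\Psi(f)+g(x)+\Psi(g)/D .
\end{equation}

Take $B=K$, any numbers $w_i>r^{(n)}_K(C_i)$, and functionals as in~\eqref{eq:certificate}. Put $\kappa=\frac{D+1}{2D^2}$ and $\theta_i=w_i/\kappa$. It suffices to rule out $\sum_i\theta_i\le1$, so suppose that this holds. Applying~\eqref{eq:strong} with $f=u_{ia}$, $g=-u_{ib}$ and averaging over $b$ gives
\begin{equation}\label{eq:spread}
\sum_b\mu_{ib}\Psi(u_{ib}-u_{ia})\ge\frac12+\frac1{2D}=\kappa D .
\end{equation}

Choose indices maximizing $\Psi(f)-\sum_i\theta_im_{ia_i}$, where $f=\sum_i\theta_iu_{ia_i}$. Let $x$ be a subgradient of $\Psi$ at $f$. Then $\|x\|\le\sum_i\theta_i\le1$, so $x\in K$. For $a=a_i$ and any $b$, maximality and~\eqref{eq:strong} give
\[
0\ge(u_{ib}-u_{ia})(x)+\frac{\theta_i}{D}\Psi(u_{ib}-u_{ia})-m_{ib}+m_{ia}.
\]
Averaging over $b$ and using~\eqref{eq:spread}, we obtain
\[
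u_{ia}(x)-m_{ia}\ge w_i-\sum_b\mu_{ib}m_{ib}>0 .
\]
So $x$ is not covered, a contradiction.
\end{proof}

\section{Arbitrary norms}
\label{sec:walk}

Bang's maximization needs a symmetric matrix, and Ball produces one by a rescaling and a rotation. We argue by duality instead. If every choice of facets fails, the separating hyperplanes that witness these failures define a random walk on the set of choices. Its stationary measure then leads to a contradiction.

Let $e_0,\dots,e_k\in\R^k$ be the vertices of a regular simplex with
\[
\langle e_a,e_b\rangle=(k+1)\delta_{ab}-1 .
\]
Write $\avg_a$ for the arithmetic mean over $a\in\{0,\dots,k\}$. Then $|e_a|^2=k$ and
\begin{equation}\label{eq:frame}
\avg_a e_a=0,\qquad\avg_a e_ae_a^{T}=I .
\end{equation}
Put $\Omega=\{e_0,\dots,e_k\}^N$. We regard an element $\eps=(\eps_1,\dots,\eps_N)$ of $\Omega$ as a column vector in $(\R^k)^N$.

\begin{lemma}
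\label{lem:matrix}
For $1\le i,j\le N$, let $A_{ij}$ be real $k\times k$ matrices, let $m_i\in\R^k$, and let $w_i>0$. Then there exist $\eps\in\Omega$ and $y\in(\R^k)^N$ such that
\begin{equation}\label{eq:ellipsoid}
\sum_j w_j\Bigl|y_j-\frac{\eps_j}{2}\Bigr|^2\le\frac k4\sum_j w_j
\end{equation}
and
\begin{equation}\label{eq:escape}
\Bigl\langle\eps_i,\ \sum_j A_{ij}y_j-m_i\Bigr\rangle\ge\tr A_{ii}\qquad\text{for all }i .
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell_i(\eps,y)$ be the left-hand side of~\eqref{eq:escape} minus the right-hand side. Let $E_\eps$ be the ellipsoid of all $y$ satisfying~\eqref{eq:ellipsoid}. If $\Lambda$ is the block diagonal matrix with blocks $w_jI$, then
\[
E_\eps=\{y:\langle\Lambda y,y\rangle\le\langle\Lambda y,\eps\rangle\}.
\]
Suppose that the lemma is false.

\textbf{Step 1.} For each $\eps$, the image of $E_\eps$ under the affine map $y\mapsto(\ell_i(\eps,y))_i$ is a compact convex set disjoint from the non-negative orthant. By separation, there are numbers $q_i(\eps)\ge0$ such that
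\begin{equation}\label{eq:separate}
\sum_i q_i(\eps)\,\ell_i(\eps,y)<0\qquad\text{for all }y\in E_\eps .
\end{equation}
The inequality is strict and $E_\eps$ is compact, so we may assume that all $q_i(\eps)$ are positive.

\textbf{Step 2.} For a function $\varphi$ on $\Omega$, let $R_i\varphi$ be its average over the $i$-th coordinate, with the other coordinates fixed. For a probability distribution $\pi$ on $\Omega$, define
\[
Z_i=\sum_\eps\pi(\eps)q_i(\eps)>0,\qquad f_i(\eps)=\frac{\pi(\eps)q_i(\eps)}{w_iZ_i}.
\]
Then $\sum_\eps f_i(\eps)=1/w_i$. The functions $f_i$ depend continuously on $\pi$. Since the $q_i$ are bounded above and away from zero, there is $\eta>0$, independent of $\pi$, with $\eta\sum_i f_i\le\pi$. Hence
\[
\pi\mapsto\pi+\eta\sum_i(R_if_i-f_i)
\]
is a continuous map of the simplex of probability distributions to itself. By Brouwer's theorem it has a fixed point, and from now on $\pi$ is such a point. In other words, $\pi$ is stationary for the walk that resamples the $i$-th coordinate at rate $q_i(\eps)/(w_iZ_i)$. Each $R_i$ is a symmetric operator, so for every function $\varphi$,
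\begin{equation}\label{eq:stationary}
\sum_i\sum_\eps f_i(\eps)\,(\varphi-R_i\varphi)(\eps)=0 .
\end{equation}

\textbf{Step 3.} Let $M$ be the block matrix with blocks $M_{ij}=\sum_\eps f_i(\eps)\,\eps_i\eps_j^T$. Apply~\eqref{eq:stationary} to the entries of $\eps_i$, of $\eps_i\eps_i^T$, and of $\eps_i\eps_j^T$ with $i\ne j$. By~\eqref{eq:frame} we obtain, respectively,
\begin{equation}\label{eq:moments}
\sum_\eps f_i(\eps)\,\eps_i=0,\qquad M_{ii}=\frac1{w_i}I,\qquad M_{ij}+M_{ji}^T=0 .
\end{equation}
Thus $M+M^T=2\Lambda^{-1}$. In particular $M$ is invertible, and we can set
\[
y(\eps)=\Lambda^{-1}(M^T)^{-1}\eps .
\]
Write $y=y(\eps)$ and $p=\Lambda y$, so that $M^Tp=\eps$. Then
\[
\langle\Lambda y,\eps\rangle=\langle p,M^Tp\rangle=\langle p,\Lambda^{-1}p\rangle=\langle\Lambda y,y\rangle .
\]
So $y(\eps)\in E_\eps$ for every $\eps$.

\textbf{Step 4.} The matrix $\sum_\eps f_i(\eps)\,\eps\,\eps_i^T$ is the $i$-th block column of $M^T$. Multiplying it on the left by $\Lambda^{-1}(M^T)^{-1}$ gives
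\[
\sum_\eps f_i(\eps)\,y_j(\eps)\,\eps_i^T=\frac{\delta_{ij}}{w_i}\,I .
\]
Use this together with $\langle\eps_i,A_{ij}y_j\rangle=\tr(A_{ij}y_j\eps_i^T)$. The term with $m_i$ vanishes by the first identity in~\eqref{eq:moments}, and we find
\[
\sum_\eps f_i(\eps)\,\ell_i(\eps,y(\eps))=\frac{\tr A_{ii}}{w_i}-\frac{\tr A_{ii}}{w_i}=0 .
\]
Multiply by $w_iZ_i$ and sum over $i$:
\[
\sum_\eps\pi(\eps)\sum_i q_i(\eps)\,\ell_i(\eps,y(\eps))=0 .
\]
By~\eqref{eq:separate} and Step~3, every inner sum is negative. This is a contradiction.
\end{proof}

\begin{remark}
For $k=1$, equal weights and unit diagonal, Ball's argument~\cite{ball,ap} gives a point satisfying~\eqref{eq:escape} in the ball $|y|\le\sqrt N$. Lemma~\ref{lem:matrix} places the point in the ball with diameter $[0,\eps]$, which lies inside that ball and has half its radius.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
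Translate $K$ and the covering so that $-K\subset sK$. Then the origin is interior to $K$, and by~\eqref{eq:product} we may assume that $B=K$. Let $\|x\|_K=\inf\{t>0:x\in tK\}$. This gauge is sublinear, and for $v\in K$ and $t\in\R$,
\begin{equation}\label{eq:gauge}
\|tv\|_K\le\max\{t,-st\}=\frac{s+1}{2}|t|-\frac{s-1}{2}t .
\end{equation}
Suppose that the theorem fails. Choose $w_i>r^{(k)}_K(C_i)$ with
\[
W=\sum_i w_i\le\frac{2}{1+\sqrt{ks}} .
\]

\textbf{Step 1.} We first encode the covering by matrices. By Lemma~\ref{lem:dual}, for each $i$ there is a balanced $k$-family $g_{i0},\dots,g_{ik}$ with
\[
\avg_a h_K(g_{ia})=1,\qquad\rho_i:=\avg_a h_{C_i}(g_{ia})<w_i .
\]
Every sequence $\alpha_0,\dots,\alpha_k$ with zero sum satisfies $\alpha_a=\langle e_a,\avg_b\alpha_be_b\rangle$. So there are linear maps $G_i\colon\R^n\to\R^k$ and vectors $c_i\in\R^k$ with
\[
g_{ia}(x)=\langle e_a,G_ix\rangle,\qquad h_{C_i}(g_{ia})=\rho_i+\langle e_a,c_i\rangle .
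\]
Pick $v_{ia}\in K$ with $g_{ia}(v_{ia})=h_K(g_{ia})$, and define $T_i\colon\R^k\to\R^n$ by
\[
T_iz=\avg_a\,\langle z,e_a\rangle v_{ia}.
\]
Then $\tr(G_iT_i)=\avg_a\langle e_a,G_iv_{ia}\rangle=1$.

\textbf{Step 2.} Next we find an uncovered point. Put
\[
\sigma=\frac{\sqrt k}{2},\qquad\tau=\frac{s-1}{2\sqrt s}\,\sigma,\qquad
x_0=\Bigl(\frac12+\tau\Bigr)\sum_j w_j\avg_a v_{ja}.
\]
Apply Lemma~\ref{lem:matrix} with $A_{ij}=w_jG_iT_j$ and $m_i=c_i-G_ix_0$. It gives $\eps=(e_{a_1},\dots,e_{a_N})$ and $y$. Let
\[
x=x_0+\sum_j w_jT_jy_j .
\]
Inequality~\eqref{eq:escape} reads $\langle e_{a_i},G_ix-c_i\rangle\ge w_i$, that is,
\[
g_{ia_i}(x)-h_{C_i}(g_{ia_i})\ge w_i-\rho_i>0 .
\]
Hence $x$ belongs to none of the $C_i$.

\textbf{Step 3.} It remains to show that $x\in K$. Put $\zeta_{ja}=\langle y_j-\eps_j/2,\,e_a\rangle$. Since $1+\langle\eps_j,e_a\rangle=(k+1)\delta_{a_ja}$, we have
\begin{equation}\label{eq:point}
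x=\frac12\sum_j w_jv_{ja_j}+\sum_j w_j\avg_a\,(\tau+\zeta_{ja})\,v_{ja}.
\end{equation}
Regard $\zeta=\zeta_{ja}$ as a random variable, where $j$ is drawn with probability $w_j/W$ and $a$ is drawn uniformly and independently. By~\eqref{eq:frame} and~\eqref{eq:ellipsoid}, $\E\zeta=0$ and $\E\zeta^2\le\sigma^2$. Therefore
\[
\E|\tau+\zeta|\le\sqrt{\tau^2+\sigma^2}=\frac{s+1}{2\sqrt s}\,\sigma .
\]
Applying~\eqref{eq:gauge} to each term of~\eqref{eq:point}, we conclude that
\[
\frac{\|x\|_K}{W}\le\frac12+\frac{(s+1)^2-(s-1)^2}{4\sqrt s}\,\sigma=\frac{1+\sqrt{ks}}{2}.
\]
So $\|x\|_K\le1$, and $x$ is an uncovered point of $K$. This is a contradiction.
\end{proof}

\section{The normed conjecture}
\label{sec:conj}

The conjecture in~\cite{balitskiy} asserts that $\sum_i r^{(k)}_B(C_i)\ge r^B_{(k)}(K)$, with the lower radius on the right. In a non-Euclidean norm the lower radius can exceed the upper one, so this statement fails even for $N=1$.

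\begin{example}
Let $B$ be the triangle with vertices $(\pm1,-1)$ and $(0,2)$. Its only chord of horizontal extent $2$ is the bottom side. By compactness, there is $\theta<1$ such that every chord through the origin has horizontal extent at most $2\theta$. Let $K=C_1=[-1,1]\times[-h,h]$ with $h$ large. Then $r^B_{(1)}(K)\ge1/\theta>1$. On the other hand, $r^{(1)}_B(C_1)\le1$, because $K$ and $B$ have the same horizontal width.
\end{example}

This is why we use the upper radius on both sides. The change costs at most a factor of $2$.

\begin{lemma}
For all $B$, $K$ and $k$, we have $r^B_{(k)}(K)\le2\,r^{(k)}_B(K)$.
\end{lemma}

\begin{proof}
Let $r=r^B_{(k)}(K)$. Given a balanced $k$-family, pick $v_a\in B$ with $g_a(v_a)=h_B(g_a)$. Each of the sets $\{0,rv_0\}$ and $\{0,rv_1,\dots,rv_k\}$ lies in a section of $rB$ by a $k$-dimensional linear subspace. So they can be moved into $K$ by some vectors $t$ and $t'$. By convexity, $\frac12(t+t'+rv_a)\in K$ for every $a$. Applying $g_a$ and summing gives $\sum_a h_K(g_a)\ge\frac r2\sum_a h_B(g_a)$. Now use Lemma~\ref{lem:dual}.
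\end{proof}

Theorem~\ref{thm:main} therefore proves the inequality conjectured in~\cite{balitskiy} with the factor $1/(1+\sqrt{ks})$. Our argument leaves the following question unanswered.

\begin{question}
Can the factor $2/(1+\sqrt{ks})$ in Theorem~\ref{thm:main} be replaced by a positive absolute constant?
\end{question}

\end{document}
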